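\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The non-standard Einstein metric on $S^3\times S^7$]{A short construction of a non-standard Einstein metric on $S^3\times S^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that $S^3\times S^7$ carries an $SO(3)\times SO(8)$-invariant Einstein metric of positive scalar curvature which is not a Riemannian product. The proof rests on a change of variables that turns one of the Einstein equations into a linear damped oscillator.
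\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric $g$ is Einstein if $\Ric(g)=\lambda g$ for a constant $\lambda$. On a product of spheres, the obvious examples are products of suitably scaled Einstein metrics on the factors. A metric that is not a Riemannian product is called \emph{non-standard}. B\"ohm \cite{Bohm98} constructed infinitely many non-standard Einstein metrics on $S^{d_1+1}\times S^{d_2}$ whenever $d_1,d_2\geq 2$ and $d_1+d_2\leq 8$, and Foscolo--Haskins \cite{FH} found a further, nearly K\"ahler, example on $S^3\times S^3$. In dimension ten, Nienhaus--Wink \cite{NW} constructed non-round Einstein metrics on $S^{10}$ and detected one on $S^3\times S^7$ numerically. Its existence was proved by Huang \cite{Huang} and independently, with computer assistance, by Wang \cite{Wang}. We give a simpler proof of their result.

\begin{maintheorem}
\label{MainTheorem}
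The manifold $S^3\times S^7$ admits a non-standard Einstein metric of positive scalar curvature that is invariant under $SO(3)\times SO(8)$.
\end{maintheorem}

As in \cite{Huang}, the construction also gives a non-standard Einstein metric on $S^3\times M^7$ for every complete Einstein manifold $M^7$ of positive scalar curvature.

The overall strategy is B\"ohm's \cite{Bohm98}. One solves the Einstein equations for a metric $dt^2+f_1^2g_1+f_2^2g_2$ starting from a singular orbit, and counts the critical points of $f_1/f_2$ before the orbit of maximal volume. If the count changes with the initial data, some solution closes up by reflection. At one end of the parameter range, the solutions first follow B\"ohm's Ricci flat metric on $\mathbb R^3\times S^7$ \cite{Bohm99} and then the sine cone over $S^2\times S^7$. The comparison of winding angles along the cone in dimension ten is due to Nienhaus--Wink \cite{NW}. The discovery that the Ricci flat solution makes an extra half turn for $(d_1,d_2)=(2,7)$ is due to Huang \cite{Huang}. A Sturm comparison with a Legendre function on a sine cone was used by Foscolo--Haskins \cite{FH}.

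What is different here is the choice of variables. Because the collapsing sphere is two-dimensional, the function $v=1-f_1^2/f_2^2$ satisfies
\[
v''+2Pv'+v=0,\qquad\text{where } P=4\frac{df_2}{dt}\ \text{ and }\ {}'=f_2\frac{d}{dt}.
\]
This equation is exact, linear in $v$, and regular at the singular orbit. Its energy $v^2+v'^2$ replaces the trapping neighborhoods of the cone solution used in \cite{NW,Huang}. The extra half turn follows from estimating a single integral in two ways, in place of the three-piece barrier and the asymptotics at a degenerate node in \cite{Huang}. The winding along the cone is read off from one explicit solution, in place of the barrier angle function of \cite[Lemma 4.3]{NW}. We need neither a compactified phase space nor invariant manifolds. Beyond elementary ODE theory, we use only textbook facts on warped products and holonomy.

\vspace{2mm}
\textit{Structure.} Section \ref{SectionPreliminaries} recalls the Einstein equations. Section \ref{SectionCoordinates} introduces the new variables and reduces the theorem to a statement about the angle of $(v,v')$. This angle is estimated for the Ricci flat solution in Section \ref{SectionRicciFlat} and near the cone solution in Section \ref{SectionCone}. Section \ref{SectionProof} proves Theorem \ref{MainTheorem}. The appendix contains the routine local existence proof at the singular orbit.

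\section{Preliminaries}
\label{SectionPreliminaries}

Let $g_1=2g_{S^2}$ and $g_2=12g_{S^7}$, where $g_{S^d}$ is the unit round metric. Then $\Ric(g_i)=\frac12g_i$, and this is the only curvature property of $g_2$ that we use. Consider
\[
g=dt^2+f_1(t)^2g_1+f_2(t)^2g_2,\qquad f_1,f_2>0.
\]
A dot denotes $d/dt$. Put $x_i=\dot f_i/f_i$. The mean curvature, the squared norm of the shape operator, and the scalar curvature of an orbit $S^2\times S^7$ are
\[
h=2x_1+7x_2,\qquad |L|^2=2x_1^2+7x_2^2,\qquad \sigma=\frac1{f_1^2}+\frac7{2f_2^2}.
\]
The equation $\Ric(g)=\lambda g$ is equivalent to the following system, see e.g.\ \cite{EW}:
\begin{align}
\label{Tangential}
\dot x_i+hx_i&=\frac1{2f_i^2}-\lambda\qquad(i=1,2),\\
\label{Normal}
\dot h&=-|L|^2-\lambda .
\end{align}
Equations \eqref{Tangential} imply
\[
\dot h=-h^2+\sigma-9\lambda,\qquad \tfrac{d}{dt}\big(|L|^2+\sigma\big)=-2h|L|^2-2\lambda h.
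\]
So, given \eqref{Tangential}, equation \eqref{Normal} is equivalent to the constraint
\begin{equation}
\label{Constraint}
C:=h^2-|L|^2-\sigma+8\lambda=0.
\end{equation}
The same two identities give $\dot C=-2hC$. Hence $f_1^4f_2^{14}C$ is constant along every solution of \eqref{Tangential}.

\section{Coordinate change}
\label{SectionCoordinates}

\subsection{$(v,P,\Lambda)$-coordinates}
Define $s$ by $dt=f_2\,ds$, write $'$ for $d/ds$, and set
\[
v=1-\frac{f_1^2}{f_2^2},\qquad P=4\frac{f_2'}{f_2},\qquad \Lambda=4\lambda f_2^2.
\]
Then $v<1$, and
\begin{equation}
\label{MeanCurvature}
f_2x_2=\frac P4,\qquad f_2(x_1-x_2)=-\frac{v'}{2(1-v)},\qquad f_2h=\frac94P-\frac{v'}{1-v}.
\end{equation}

\begin{proposition}
\label{NewEquations}
Equations \eqref{Tangential} are equivalent to
\begin{align}
\label{vODE}
v''+2Pv'+v&=0,\\
\label{PODE}
P'&=2(1-P^2)+\frac{Pv'}{1-v}-\Lambda .
\end{align}
\end{proposition}

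\begin{proof}
For any function $x$, put $X=f_2x$. By \eqref{MeanCurvature},
\[
f_2^2(\dot x+hx)=X'+\Big(2P-\frac{v'}{1-v}\Big)X.
\]
Taking $x=x_2$ turns the second equation of \eqref{Tangential} into \eqref{PODE}. For $x=x_1-x_2$ the terms in $v'^2$ cancel, and the difference of the two equations \eqref{Tangential} becomes
\[
-\frac{v''+2Pv'}{2(1-v)}=\frac1{2(1-v)}-\frac12=\frac{v}{2(1-v)}.\qedhere
\]
\end{proof}

Together with $\Lambda'=\frac12P\Lambda$, these equations form a smooth autonomous system for $(v,v',P,\Lambda)$ on $\{v<1\}$.

\begin{remark}
With $S^m$ in place of $S^7$, the same computation gives $v''+(m+1)\frac{f_2'}{f_2}v'+v=0$. On the Ricci flat cone the damping coefficient equals $\sqrt{(m+1)/2}$, so $m=7$ is the critically damped case.
\end{remark}

We normalize $f_2=1$ on the singular orbit and use $\lambda$ as the shooting parameter. The following local statement is standard, cf.\ \cite{Bohm98,EW}, and is proved in the appendix.

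\begin{proposition}
\label{LocalExistence}
There is a family of analytic solutions $(v,P,f_2)$ of \eqref{vODE}, \eqref{PODE} and $f_2'=Pf_2/4$, defined on a fixed interval around $s=0$ and depending continuously on $\lambda\in[0,\frac12]$, such that $v$ and $f_2$ are even, $P$ is odd, and
\[
v=1-\tfrac12s^2+O(s^4),\qquad P=\tfrac23(1-2\lambda)s+O(s^3),\qquad f_2(0)=1.
\]
For $\lambda=\frac12$ the solution is $v=\cos s$, $P=0$, $f_2=1$.
\end{proposition}

From now on we work with these solutions, continued to their maximal intervals in $s>0$, and we let $t=0$ at $s=0$. The metric
\[
g=f_2^2\big(ds^2+2(1-v)g_{S^2}+g_2\big)
\]
extends smoothly over $s=0$ to the product of a $3$-ball with $S^7$, because $f_2$ and $2(1-v)/s^2$ are even analytic functions with value $1$ at $s=0$. As $t\to0$ we have $f_1=O(t)$ and $C=O(t^{-2})$, so the constant $f_1^4f_2^{14}C$ is zero. Thus \eqref{Normal} and \eqref{Constraint} hold, and $\Ric(g)=\lambda g$.

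\begin{proposition}
\label{MaximalOrbit}
For $\lambda\in(0,\frac12]$, the function $h$ is strictly decreasing and has a zero $s=S(\lambda)$, which depends continuously on $\lambda$.
\end{proposition}

\begin{proof}
By \eqref{Normal} we have $\dot h\le-\lambda$, and $h\to+\infty$ as $t\to0$. Suppose that $h>0$ on the maximal interval $(0,t_1)$ of the solution of \eqref{Tangential}, and fix $t_0\in(0,t_1)$. Then $\int_{t_0}^{t_1}(\lambda+|L|^2)\,dt\le h(t_0)$. Hence $t_1<\infty$, and $\log f_1$, $\log f_2$ are bounded on $[t_0,t_1)$ by the Cauchy--Schwarz inequality. Moreover, \eqref{Constraint} gives $|L|^2\le h(t_0)^2+8\lambda$ there. So the solution extends past $t_1$, a contradiction. The zero of $h$ is transversal and therefore continuous in $\lambda$.
\end{proof}

\subsection{The angle function and a closing lemma}
As \eqref{vODE} is linear, $v$ and $v'$ never vanish simultaneously. We introduce the classical Pr\"ufer variables
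\[
v=R\cos\theta,\qquad v'=-R\sin\theta,\qquad R(0)=1,\quad\theta(0)=0.
\]
Equation \eqref{vODE} becomes
\begin{equation}
\label{Prufer}
R'=-2PR\sin^2\theta,\qquad \theta'=1-P\sin2\theta .
\end{equation}
We will use two consequences repeatedly. First, $R$ is non-increasing wherever $P\ge0$. Second, $\theta'=1$ whenever $\theta\in\frac\pi2\Z$, so $\theta$ crosses these values only upwards.

By Proposition \ref{MaximalOrbit}, the angle at the orbit of maximal volume,
\[
\Theta(\lambda):=\theta(S(\lambda)),
\]
is continuous on $(0,\frac12]$. For $\lambda=\frac12$, which gives the product of round metrics, we have $\theta=s$ and $h=\cot(s/2)$. Hence
\begin{equation}
\label{ProductAngle}
\Theta(\tfrac12)=\pi.
\end{equation}

\begin{lemma}
\label{ClosingLemma}
If $\lambda\in(0,\frac12)$ and $\Theta(\lambda)\in\pi\Z$, then $g$ extends to a non-standard $SO(3)\times SO(8)$-invariant metric on $S^3\times S^7$ with $\Ric(g)=\lambda g$.
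\end{lemma}

\begin{proof}
Let $T$ be the value of $t$ at $s=S(\lambda)$. There $h=v'=0$, so $\dot f_1(T)=\dot f_2(T)=0$ by \eqref{MeanCurvature}. Equations \eqref{Tangential} are invariant under $t\mapsto2T-t$, so the solution continues with $f_i(2T-t)=f_i(t)$. It defines a smooth invariant Einstein metric on the double of $D^3\times S^7$, which is $S^3\times S^7$.

This metric is a warped product with base $(S^3,g_B)$, fiber $S^7$ and warping function $f_2$. At the pole $t=0$ we have $f_2=1$ and $\Hess f_2=\kappa g_B$, where $\kappa=P'(0)/4=(1-2\lambda)/6\neq0$. By the curvature formulas for warped products \cite[Chapter 7]{ONeill}, the curvature operator there satisfies
\[
\Rm(X\wedge V)=-\kappa\,X\wedge V
\]
for all $X$ tangent to the base and $V$ tangent to the fiber. The holonomy algebra contains the image of $\Rm$, and the elements $X\wedge V$ generate $\mathfrak{so}(10)$. So the holonomy is irreducible, and $g$ is not isometric to any Riemannian product.
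\end{proof}

\section{The angle of the Ricci flat solution}
\label{SectionRicciFlat}

In this section $\lambda=0$, so that $\Lambda=0$.

\begin{lemma}
\label{Convergence}
The solution exists for all $s>0$ and has $P>0$. As $s\to\infty$, we have $R\to0$ and $P\to1$.
\end{lemma}

\begin{proof}
We have $P>0$ for small $s>0$, and $P'=2$ at any later zero of $P$. Hence $P$ stays positive. By \eqref{Prufer}, $R$ is non-increasing, and it is strictly decreasing for small $s>0$. Fix a small $s_1>0$. For $s\ge s_1$ we get $R\le R(s_1)<1$, so $v'/(1-v)$ is bounded. Then \eqref{PODE} shows that $P'>0$ when $P$ is small and $P'<0$ when $P$ is large. Therefore $(v,v',P)$ stays in a compact subset of $\{v<1,\ P>0\}$ for $s\geq s_1$, and the solution exists for all $s>0$.

On the $\omega$-limit set, which is invariant, $R$ is constant. Since $(R^2)'=-4Pv'^2$, this forces $v'\equiv0$ there, and then $v\equiv0$ by \eqref{vODE}. Thus $R\to0$. Finally, $P'=2(1-P^2)+o(1)$ gives $P\to1$.
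\end{proof}

The next lemma is the heart of the proof. It takes the place of Huang's computation of the limiting angle \cite[Section 3]{Huang}.

\begin{lemma}
\label{HalfTurn}
We have $\theta(s)>\pi$ for all large $s$.
\end{lemma}

\begin{proof}
Since $P>0$, we have $\theta'\ge1$ while $\theta\in[\frac\pi2,\pi]$. So it suffices to show that $\theta$ reaches $\frac\pi2$. Suppose it does not. Then $v>0$ and $v'<0$ for all $s>0$. It follows that $P<1$, since at a first point with $P=1$ equation \eqref{PODE} would give $P'<0$.

The positive function $z=-v'/v$ has $z(0)=0$ and satisfies
\[
z'=1-2Pz+z^2.
\]
In particular $z'>(1-z)^2$. If $z$ reached $1$, it would exceed $1$ and then blow up in finite time. Hence $z<1$. As also $z'=(z-P)^2+1-P^2\ge1-P^2$, we obtain
\begin{equation}
\label{UpperBound}
\int_0^\infty(1-P^2)\,ds\le1.
\end{equation}

Next we claim that $P>1-v$ for all $s>0$. This holds for small $s$ by Proposition \ref{LocalExistence}. At a first point where $P+v=1$, equation \eqref{PODE} would give
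\[
(P+v)'=2(1-P^2)+2v'=2v(1+P-z)>0,
\]
which is impossible. The claim and \eqref{PODE} now yield
\[
2(1-P^2)=P'-\frac{P}{1-v}\,v'>P'-v'.
\]
By Lemma \ref{Convergence}, $P-v$ runs from $-1$ at $s=0$ to $1$ at $s=\infty$. Integrating gives $\int_0^\infty(1-P^2)\,ds>1$, which contradicts \eqref{UpperBound}.
\end{proof}

\section{The angle ODE along the cone solution}
\label{SectionCone}

In our coordinates, the sine cone over $S^2\times S^7$ is the solution
\[
v\equiv0,\qquad P=P_c(s):=-\tanh(s/4),\qquad\Lambda=\tfrac94(1-P_c^2),\qquad s\in\mathbb R.
\]
At $s=0$ it passes through $(v,v',P,\Lambda)=(0,0,0,\frac94)$.

\begin{lemma}
\label{ConeAngle}
The solution of $\vartheta'=1-P_c\sin2\vartheta$ with $\vartheta(0)=2\pi$ satisfies $\vartheta(-5)<\pi$.
\end{lemma}

\begin{proof}
Put $c=\cosh(s/2)$ and $w=2c^2-16c+17$. (Up to a constant, $(1-P_c^2)^2w$ is the fourth Legendre polynomial in $P_c$.) Using $\tanh(s/4)\sinh(s/2)=c-1$, we compute
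\[
w'=2(c-4)\sinh(s/2),\qquad w''+w=4(c-1)(c-4)=-2P_cw'.
\]
So $w$ solves \eqref{vODE} with $P=P_c$. As $w(0)=3$ and $w'(0)=0$, the function $\vartheta$ is a Pr\"ufer angle of $w$. Since $\cosh(5/2)>4$, the derivative $w'$ vanishes at some point of $(-5,0)$, and there $\vartheta\in\pi\Z$. Multiples of $\pi$ are crossed only upwards. Hence $\vartheta\le\pi$ at that point, and $\vartheta<\pi$ before it.
\end{proof}

\begin{lemma}
\label{NearCone}
There is $\varepsilon>0$ with the following property. If $\lambda\in(0,\frac12]$ and $S=S(\lambda)$ satisfy $S>5$, $R(S)<\varepsilon$ and $\theta(S)\le2\pi$, then $\theta(S-5)<\pi$.
\end{lemma}

\begin{proof}
At $s=S$ we have $h=0$, so \eqref{MeanCurvature} and \eqref{Constraint} give
\[
P=\frac{4v'}{9(1-v)},\qquad 2\Lambda=\frac72+\frac1{1-v}+\frac{63}{32}P^2.
\]
Thus $(v,v',P,\Lambda)(S)$ is within $O(\varepsilon)$ of $(0,0,0,\frac94)$. By continuous dependence on initial data, $P(S+\cdot)$ is uniformly as close as we wish to $P_c$ on $[-5,0]$, provided $\varepsilon$ is small. By Lemma \ref{ConeAngle}, for small $\varepsilon$ the solution of
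\[
\psi'(s)=1-P(S+s)\sin2\psi(s),\qquad\psi(0)=2\pi,
\]
therefore has $\psi(-5)<\pi$. The function $\theta(S+\cdot)$ solves the same scalar equation, and $\theta(S)\le\psi(0)$. Hence $\theta(S-5)\le\psi(-5)<\pi$.
\end{proof}

\section{Proof of the main theorem}
\label{SectionProof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Let $\varepsilon$ be as in Lemma \ref{NearCone}. For the Ricci flat solution, Lemma \ref{Convergence} and \eqref{MeanCurvature} give $R\to0$ and $f_2h\to\frac94$. Together with Lemma \ref{HalfTurn}, this provides $s_0>0$ such that
\[
\theta(s_0)>\pi,\qquad R(s_0)<\varepsilon,\qquad h(s_0+5)>0.
\]
By continuous dependence, the same inequalities hold for some small $\lambda_0\in(0,\frac12)$. Consider this solution and put $S=S(\lambda_0)$. Since $h$ is decreasing, $S>s_0+5$.

We claim that $\Theta(\lambda_0)=\theta(S)>2\pi$. Otherwise $\pi<\theta\le2\pi$ on $[s_0,S]$, because multiples of $\pi$ are crossed only upwards. So $v'\ge0$ on this interval, and \eqref{MeanCurvature} gives
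\[
\frac94P=f_2h+\frac{v'}{1-v}\ge0\qquad\text{on }[s_0,S].
\]
Hence $R(S)\le R(s_0)<\varepsilon$. Lemma \ref{NearCone} now yields $\theta(S-5)<\pi$, although $S-5\in[s_0,S]$. This contradiction proves the claim.

By \eqref{ProductAngle} and the intermediate value theorem, $\Theta(\lambda)=2\pi$ for some $\lambda\in(\lambda_0,\frac12)$. Lemma \ref{ClosingLemma} gives the required metric, whose scalar curvature is $10\lambda>0$.
\end{proof}

\appendix
\section{Local existence}

\begin{proof}[Proof of Proposition \ref{LocalExistence}]
For $0<\delta\le1$, let $\mathcal B$ be the set of odd holomorphic functions $P$ on the disc $\{|s|<\delta\}$ with real Taylor coefficients and $\sup|P|\le1$. It is complete in the supremum norm. For $P\in\mathcal B$, let $v$ and $f_2$ solve the linear problems
\[
v''+2Pv'+v=0,\quad v(0)=1,\quad v'(0)=0;\qquad f_2'=\tfrac14Pf_2,\quad f_2(0)=1.
\]
Both functions are even. By Gronwall's inequality, $v$, $v'$, $v''$ and $f_2$ are bounded and depend on $P$ in a Lipschitz manner, with constants independent of $\delta$. The same is then true of
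\[
k(s):=\frac{2(1-v(s))}{s^2}=-2\int_0^1(1-\xi)\,v''(\xi s)\,d\xi.
\]
Moreover $v''=-1+O(\delta)$, so $|k-1|\le\frac12$ for small $\delta$, and $k(0)=1$.

Equation \eqref{PODE} reads $(s^2kP)'=s^2kG$, where $G=2-2P^2-4\lambda f_2^2$. It therefore holds if $P$ is a fixed point of
\[
\Phi_\lambda(P)(s)=\frac{s}{k(s)}\int_0^1\xi^2\,k(\xi s)\,G(\xi s)\,d\xi .
\]
This function is odd and has real coefficients. Because of the factor $s$, both $\sup|\Phi_\lambda(P)|$ and the Lipschitz constant of $\Phi_\lambda$ are $O(\delta)$, uniformly in $\lambda\in[0,\frac12]$. So for small $\delta$ the maps $\Phi_\lambda$ are uniform contractions of $\mathcal B$. They depend continuously on $\lambda$, and hence so do their fixed points. The formula gives $P'(0)=G(0)/3=\frac23(1-2\lambda)$. For $\lambda=\frac12$ the fixed point is $P=0$.
\end{proof}

\end{document}
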